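\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tD}{\mathtt{D}}
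\newcommand{\cl}{\mathscr{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wN}{\widetilde{\boldsymbol{N}}}

\begin{document}

\title{\bf\Large Local Limit Theorems and Conditional Scaling Limits for Multivariate Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotically critical multivariate Hawkes processes are known to converge weakly, after scaling, to solutions of stochastic Volterra equations with measure kernel. We show that, under no further hypothesis, this convergence holds at the resolution of a single event. Count the events of one type from each critical class in finitely many time intervals. The rescaled point probabilities of these counts converge to a smooth density, locally uniformly in the open orthant. At every point where this density is positive, the functional limit theorem survives conditioning on the exact values of the counts, in the same topologies. Convergence in total variation holds if and only if the limit does not charge the boundary of the orthant. The results extend to all types of a critical class at once, with a second scale for their differences, whenever these differences converge weakly. The proofs rest on an inequality showing that oscillation in the Fourier variable acts on the Hawkes clusters as killing.

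\bigskip
\noindent{\it\textbf{MSC 2020 subject classifications:}} Primary 60G55, 60F17; secondary 60F05, 60J80, 45D05.

\smallskip
\noindent{\it\textbf{Keywords and phrases:}} Hawkes process, local limit theorem, conditional scaling limit, total variation, Riccati--Volterra equation, measure kernel.
\end{abstract}

\section{Introduction}

Fix $d\ge1$ and let $\tD=\{1,\dots,d\}$ be a set of types. A $d$-variate Hawkes process $\bs N=(N_i)_{i\in\tD}$ counts events on $\R_+$, those of type $i$ arriving at the rate
\[
\varLambda_i(t)=\mu_i(t)+\sum_{j\in\tD}\int_{[0,t)}\phi_{ij}(t-s)\,dN_j(s).
\]
Here $\bs\mu\in L^1_{\rm loc}(\R_+;\R_+^d)$ is the \textsl{exogenous density} and $\bs\phi\in L^1(\R_+;\R_+^{d\times d})$ is the \textsl{kernel}. The events form a branching population \cite{HO}: immigrants of type $i$ arrive at rate $\mu_i$, and an event of type $j$ and age $t$ has children of type $i$ at rate $\phi_{ij}(t)$. When the spectral radius of $\|\bs\phi\|_{L^1}$ approaches one, the number of events in a long interval can remain random after division by its mean. Scaling limit theorems describe its law on the scale of that mean. We ask for the probability that it equals a given integer, and for the behavior of the whole process when it does.

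\subsection{Literature review}

Jaisson and Rosenbaum \cite{JR15,JR16} obtained the Feller diffusion and its rough analogue as limits of nearly unstable Hawkes processes. Multivariate versions appear in \cite{EFR,RT}, and convergence of heavy-tailed intensities in \cite{HXZ}. Our starting point is the general theorem of Xu \cite{Xu}. For triangular arrays of matrix kernels, he showed that the counts, compensators and compensated martingales converge in Jakubowski's $S$-topology, and in the $J_1$-topology when the limit is continuous. The limit solves a Volterra equation whose kernel is a potential measure. Related general limits are found in \cite{PZ,SX}. Wang, Xu and Zhu \cite{WXZ} recently relaxed the high-intensity assumption of \cite{Xu}, proved $M_1$-convergence of the counts, and treated a regime in which the potential measure is a non-diagonal atom.

All these results concern weak convergence and give no asymptotics for point probabilities. Such asymptotics were obtained by Gao and Zhu \cite{GZ} for a fixed subcritical kernel. They are also classical for the total progeny of a Galton--Watson tree, which is a hitting time of a random walk \cite{Dw}; see \cite{Mi,Pe,ADG,ABST} for multi-type local estimates and conditioned trees. The number of events in a time interval depends on the birth times as well as on the tree, and that encoding does not apply to it. On the side of the limit, Friesen and Jin \cite{FJ} proved that the marginals of the Volterra square-root process are absolutely continuous in the interior of the state space. We know of no local limit theorem for nearly unstable Hawkes processes.

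\subsection{Contributions and methodology}

Here is the simplest case of our results. Let $\phi$ be any probability density whose Laplace transform satisfies $1-\mathcal L_\phi(\lambda)\sim c\lambda^\alpha$ as $\lambda\to0$, with $\alpha\in(0,1]$ and $c>0$. Take $\phi_n=(1-bn^{-\alpha})\phi$ and $\mu_n\equiv n^{\alpha-1}$. Then for each $t>0$ the limit law of $n^{-2\alpha}N_n(nt)$ has a smooth density $p_t$, and
\[
\sup_{a\in\mathbb Z}\big|n^{2\alpha}\,\Pb(N_n(nt)=a)-p_t(n^{-2\alpha}a)\big|\to0 .
\]
In the full generality of \cite{Xu}, we strengthen the scaling limit theorem in three ways.
\begin{itemize}
\item Theorem~\ref{T1} gives the joint point probabilities of the counts in finitely many intervals, and determines exactly when convergence holds in total variation. The kernels need not be bounded, monotone or regularly varying. The potential measure may be singular or have atoms, and there need be no immigration in the intervals.
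\item The limit in \cite{Xu} is degenerate inside a critical class, because the counts of its types become proportional. We resolve their differences on the square-root scale. For irreducible systems this gives a local theorem for the entire vector of counts (Corollary~\ref{Cor}).
\item Theorem~\ref{T2} shows that the counts, compensators and martingales still converge, in the topologies of \cite{Xu}, given the exact values of these counts.
\end{itemize}

The difficulty is to control the Riccati--Volterra equation at all frequencies, uniformly in $n$. Without immigration the characteristic function need not decay at all. Let $g=1-u$ be the characteristic function of a cluster, as a function of its ancestor, and let $P$ be the mean offspring operator. Our basic observation is the inequality
\[
\re u-|g|\,P\re u\ \ge\ \tfrac12|u|^2 .
\]
It lets the Green operator of the killed kernel $|g|P$ absorb every nonlinear term of the equation. We deduce that this Green operator is small at high frequencies. Derivatives of the characteristic function are governed by the same operator, so they decay even when the function itself does not. For tightness under conditioning, we color the population so that one part smooths the counts while the rest is left free.

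We use several standard ideas. Conditional characteristic functions are computed by Fourier inversion, following Bartlett \cite{Ba}. Cumulants are expanded along clusters as in \cite{JHR}. The real part of a Riccati--Volterra equation is used to obtain sign information in \cite{ALP}, and weights vanishing on the boundary are used in \cite{FJ}.

\subsection{Conclusion}

For the critical types, the assumptions that give weak convergence also give local and conditional convergence. Example~\ref{Ex} shows that one cannot in general include the boundary of the orthant or the non-critical types. It also shows that weak convergence of the differences within a class is not automatic. We do not determine the zero set of the limit density, and we give no rate of convergence.

\medskip
\textit{\textbf{Organization of this paper.}} Section~\ref{S2} states the results and gives examples. Section~\ref{S3} contains estimates for the rescaled resolvent, and Section~\ref{S4} the high-frequency bounds. The main results are proved in Section~\ref{S5}. Appendix~\ref{App} records the compactness criteria that we quote.

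\medskip
\textit{\textbf{Notation.}} We write $\|\cdot\|$ for the supremum norm, $\mathcal L$ for the Laplace transform and $\ii$ for the imaginary unit. For a function $f$ and a measure $\nu$, both $\nu(f)$ and $\langle f,\nu\rangle$ denote $\int f\,d\nu$. The increment of a process $X$ over an interval $I$ is $X(I)$, with $X(0-)=0$. Positive constants $c,C$, including those in $O(\cdot)$, may change from line to line. They do not depend on $n$, which is taken large, or on the Fourier variable.

\section{Preliminaries and main results}\label{S2}

Let $(\bs N_n,\bs\varLambda_n)$ be a Hawkes process with parameters $(\bs\mu_n,\bs\phi_n)$. Its resolvent is $\bs R_n=\sum_{j\ge1}\bs\phi_n^{*j}$ and its mean intensity is $\bs H_n=\bs\mu_n+\bs R_n*\bs\mu_n$. Let $\eps=\eps_n\to0$ be positive; in the notation of \cite{Xu}, $\eps=(n\theta_n)^{-1/2}$. Define
\[
\bs N^{(n)}(t)=\eps^2\bs N_n(nt),\qquad
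\bs{\mathcal I}^{(n)}(t)=\eps^2\int_0^{nt}\bs\varLambda_n(s)\,ds,\qquad
\wN^{(n)}=\frac{\bs N^{(n)}-\bs{\mathcal I}^{(n)}}{\eps},
\]
and $\bs Z^{(n)}=(\bs{\mathcal I}^{(n)},\bs N^{(n)},\wN^{(n)})$. Also put $\bs R^{(n)}(t)=\eps n\bs R_n(nt)$ and $\bs H^{(n)}(t)=\eps^2n\bs H_n(nt)$. The following condition is in force throughout.

\begin{condition}\label{Cond}
\begin{enumerate}
\item[(1)] There are a non-negative matrix $\bs K$ with spectral radius one, for which $1$ is a semisimple eigenvalue, and a continuous function $\bs\varPhi$ such that
\[
\bs\varPhi_n(\lambda):=\eps^{-1}\big(\bs K-\mathcal L_{\bs\phi_n}(\lambda/n)\big)\to\bs\varPhi(\lambda),\qquad\lambda\ge0 .
\]
\item[(2)] The measures $\bs R^{(n)}(t)dt$ and $\bs H^{(n)}(t)dt$ converge vaguely on $\R_+$ to locally finite measures $\bs\varPi(dt)$ and $d\bs\varUpsilon(t)$.
\end{enumerate}
\end{condition}

These are the hypotheses of \cite[Theorem 2.9]{Xu}, with admissibility replaced by two properties that it provides there: semisimplicity (Definition 2.5) and convergence of the resolvents (Lemma 2.7). We do not assume that $\theta_n\to\infty$ or that $\bs\varPi(\{0\})$ is diagonal.

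Let $\cT$ be the set of $t>0$ at which $\bs\varUpsilon$ is continuous. Convergence \textsl{in the $S$-topology} means convergence in law on $[0,t]$ for every $t\in\cT$, with the product of the $S$-topologies of the coordinates.

\begin{proposition}\label{P0}
There is a c\`adl\`ag process $\bs Z=(\bs\varXi,\bs\varXi,\bs M)$, with $\bs\varXi$ non-decreasing, such that $\bs Z^{(n)}\to\bs Z$ in finite-dimensional distributions along $\cT$ and in the $S$-topology. If $\bs\varXi$ is continuous and $\bs\varXi(0)=\bs0$, the convergence holds in the $J_1$-topology.
\end{proposition}

Up to the two omitted assumptions, this is the convergence in \cite[Theorems 2.9 and 2.14]{Xu}, where the limit is shown to solve $\bs\varXi=\bs\varUpsilon+\bs\varPi*\bs M$. We include a short proof to keep the paper self-contained.

\subsection{Local scaling limits}

A \textsl{critical class} is a communicating class $\tC\subset\tD$ of $\bs K$ whose block $\bs K_{\tC\tC}$ has spectral radius one. This block has strictly positive left and right eigenvectors $\bs l$ and $\bs v$ for the eigenvalue $1$. If $\bs K$ is irreducible, the only class is $\tD$. If $\bs K$ is the identity, each type is a critical class.

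\begin{definition}
A \textsl{window} is a set $\tC\times I$, where $\tC$ is a critical class and $I=[0,t]$ or $I=(s,t]$ with $s,t\in\cT$.
\end{definition}

Fix pairwise disjoint windows $D_r=\tC_r\times I_r$, $1\le r\le m$. In each of them choose a set $\mathtt S_r\subset\tC_r$ of observed types and a reference type $i_r\in\mathtt S_r$. Normalize the right eigenvector $\bs v^r$ of $\tC_r$ by $v^r_{i_r}=1$. With $k=\sum_r|\mathtt S_r|$, the vector of observed counts is
\[
\cN_n=\big(N_{n,i}(nI_r)\big)_{r\le m,\ i\in\mathtt S_r}\in\mathbb Z^k .
\]
Define a linear map $A_n:\bs a\mapsto\bs y$ of $\R^k$ by
\begin{equation}\label{An}
y_r=\eps^2a_{r,i_r},\qquad y_{r,i}=\eps\,(a_{r,i}-v^r_i\,a_{r,i_r}),\quad i\in\mathtt S_r\setminus\{i_r\}.
\end{equation}
We call the $y_{r,i}$ \textsl{transverse coordinates}. Put
\[
\bs Y_n=A_n\cN_n,\qquad \Delta_n=|\det A_n|=\eps^{k+m},\qquad \cO=\{\bs y:y_1,\dots,y_m>0\},\qquad w(\bs y)=y_1\cdots y_m .
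\]

If one type is observed in each window, then $k=m$, and Proposition~\ref{P0} gives
\begin{equation}\label{joint}
(\bs Y_n,\bs Z^{(n)})\to(\bs Y,\bs Z)\quad\text{in finite-dimensional distributions along }\cT,
\end{equation}
with $Y_r=\varXi_{i_r}(I_r)$. In general $\bs Y_n$ is tight (Section~\ref{S3}), so every subsequence has a further subsequence satisfying \eqref{joint}. In the next two theorems $n$ runs through any sequence for which \eqref{joint} holds. \emph{When $k=m$ this is no restriction.}

\begin{theorem}[Local limit theorem]\label{T1}
\begin{enumerate}
\item[(1)] The restriction of the law of $\bs Y$ to $\cO$ has a density $p\in C^\infty(\cO)$. For every integer $q>2k$,
\[
\sup_{\bs a\in\mathbb Z^k:\,A_n\bs a\in\cO}w(A_n\bs a)^q\,\Big|\Delta_n^{-1}\Pb(\cN_n=\bs a)-p(A_n\bs a)\Big|\to0 .
\]
\item[(2)] Let $\bs U$ be uniform on $[0,1)^k$ and independent of $\cN_n$. The total variation distance between $A_n(\cN_n+\bs U)$ and $\bs Y$ converges to $\Pb(\min_{r\le m}Y_r=0)$.
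\item[(3)] Suppose that for each $r$ there is a compact interval $J_r$ in the interior of $I_r$, relative to $\R_+$, with $\liminf_n\eps\sum_{i\in\tC_r}\int_{nJ_r}\mu_{n,i}(s)ds>0$. Then $p$, extended by zero, is a smooth probability density on $\R^k$, and
\[
\sup_{\bs a\in\mathbb Z^k}\Big|\Delta_n^{-1}\Pb(\cN_n=\bs a)-p(A_n\bs a)\Big|\to0 .
\]
\end{enumerate}
\end{theorem}

The density is not identically zero as soon as $\varUpsilon_{i_r}(I_r)>0$ for all $r$. Indeed, splitting the immigration into $m$ equal parts writes $(Y_r)_{r\le m}$ as a sum of $m$ independent non-negative vectors. The $r$-th of them has a positive $r$-th coordinate with positive probability.

\begin{theorem}[Conditional scaling limit]\label{T2}
There is a version $\Pb^{\bs y}$ of the conditional law of $\bs Z$ given $\bs Y=\bs y$ with the following property. Whenever $A_n\bs a_n\to\bs y\in\cO$ and $p(\bs y)>0$, the law of $\bs Z^{(n)}$ given $\{\cN_n=\bs a_n\}$ converges to $\Pb^{\bs y}$ in finite-dimensional distributions along $\cT$ and in the $S$-topology. If $\bs\varXi$ is continuous and $\bs\varXi(0)=\bs0$, the convergence holds in the $J_1$-topology and $\Pb^{\bs y}$ is carried by continuous paths.
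\end{theorem}

\subsection{Examples}

We first identify the transverse coordinates in the usual setting of applications. Let $\bs\beta$ be the measure on $\R_+$ with Laplace transform $(\bs\varPhi(\lambda)-\bs\varPhi(0))/\lambda$.

\begin{corollary}\label{Cor}
Let $\bs K$ be irreducible and let $\bs\mu_n$ be constant in time, with $\eps n\bs\mu_n\to\bar{\bs\mu}\ne\bs0$. Suppose that $\bs\varPhi(\lambda)=o(\lambda)$ as $\lambda\to\infty$, or that $\bs R^{(n)}$ converges in $L^1_{\rm loc}$. Then $\bs\beta*\bs\varPi$ has a locally bounded density $\bs\varTheta$. Jointly with $\bs Z^{(n)}$, in finite-dimensional distributions,
\begin{equation}\label{trans}
\eps(\Id-\bs K)\bs N_n(nt)\to\bar{\bs\mu}t+\bs M(t)-\bs\varPhi(0)\bs\varXi(t)-\int_0^t\bs\varTheta(t-s)\big(\bar{\bs\mu}\,ds+d\bs M(s)\big).
\end{equation}
Consequently Theorem~\ref{T1}, including part (3), and Theorem~\ref{T2} hold along the whole sequence for the counts of all $d$ types in $m$ disjoint intervals, with $\Delta_n=\eps^{(d+1)m}$.
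\end{corollary}

\begin{example}\label{Ex}
The restrictions in the theorems are needed.

(1) \textsl{The boundary.} Let $d=1$, $\eps=1/n$, $\phi_n(t)=e^{-t}$ and $\mu_n(t)=ne^{-t}$. Then $\varXi$ is the integral of the Feller diffusion $d\xi=\sqrt\xi\,dB$ with $\xi(0)=1$. For $I_1=(1,2]$ we get $\Pb(Y_1=0)=e^{-2}$. Total variation convergence fails, and $\max_an^2\Pb(\cN_n=a)\to\infty$.

(2) \textsl{Non-critical types.} Add a type that neither excites nor is excited, with constant exogenous density $1/(n\eps^2)$. Condition~\ref{Cond} still holds, but the limit of the count of this type is positive and deterministic.

(3) \textsl{Transverse coordinates.} Let $d=2$, $\eps=1/n$ and $\phi_{n,ij}(t)=e^{-t}/2$. Take $\bs\mu_n=(1,0)$ for even $n$ and $\bs\mu_n=(0,1)$ for odd $n$. Condition~\ref{Cond} holds. However, $\eps(N_{n,1}-N_{n,2})(nt)$ has bounded variance and mean $(-1)^nt$, so it does not converge in law.
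\end{example}

\section{Estimates for the rescaled resolvent}\label{S3}

Fix $T$ such that all times under consideration are at most $T-2$, and put $\mathcal X=\tD\times[0,T]$. We suppress $n$ and write $N$ for the point measure on $\mathcal X$ with an atom at $(i,t)$ for each event of type $i$ at time $nt$. The immigrants form a Poisson process with mean measure $\m(\{j\}\times ds)=n\mu_{n,j}(ns)ds$. The children of an event at $x$ form a Poisson process with mean measure $P(x,\cdot)$, where
\[
Pf(j,s)=\sum_{i\in\tD}\int_0^{T-s}f(i,s+t)\,n\phi_{n,ij}(nt)\,dt .
\]
Let $\cl_x$ be the cluster of an event at $x$, including $x$, and let $|\cl_x|$ be its size. Condition~\ref{Cond}(1) at $\lambda=0$ and $\lambda=1$ gives, entrywise,
\begin{equation}\label{crit}
\big|\|\bs\phi_n\|_{L^1}-\bs K\big|+\int_0^\infty\Big(1\wedge\frac tn\Big)\bs\phi_n(t)\,dt\le C\eps .
\end{equation}
In particular $P1\le C$. Put $G=\sum_{j\ge0}P^j$, $\mathcal R_n=\eps PG$ and $\eta=\eps G1$. Then
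\[
\mathcal R_nf(j,s)=\sum_i\int_0^{T-s}f(i,s+t)R^{(n)}_{ij}(t)\,dt,\qquad
\eps^2\m(Gf)=\sum_i\int_0^Tf(i,t)H^{(n)}_i(t)\,dt .
\]
Hence Condition~\ref{Cond}(2) yields
\begin{equation}\label{eta}
\eps\le\eta\le C,\qquad(\Id-P)\eta=\eps,\qquad\m(\eta)\le C/\eps .
\end{equation}
Since $G1$ is bounded, $P^j1\to0$ pointwise. So for any kernel $0\le Q\le P$, the positive operator $\sum_jQ^j$ inverts $\Id-Q$ on bounded functions. We use this without further mention.

The compensator of $N$ is $\m+NP$. Thus, for bounded $h$,
\begin{equation}\label{mart}
\eps\langle(\Id-P)h,N\rangle=\eps\m(h)+\int h\,d\wN^{(n)},\qquad
\E\Big[\Big(\int h\,d\wN^{(n)}\Big)^2\Big]=\eps^2\m(Gh^2).
\end{equation}
Let $\mathcal F_L$ be the class of real functions $\eps^2f+\eps(\Id-P)h$ with $\|f\|,\|h\|\le L$. Every linear combination of values of $\bs Z^{(n)}$ is a constant plus $\langle F_0,N\rangle$ for some $F_0\in\mathcal F_L$, where $L$ depends only on the coefficients.

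\begin{lemma}\label{Lexp}
There is $\kappa>0$ such that $\sum_j(e^{\kappa\eps}P)^j1\le2\eta/\eps$, $\E\big[e^{\kappa\eps^2|\cl_x|}\big]\le C$ and $\E\big[e^{\kappa\eps^2N(\mathcal X)}\big]\le C$.
\end{lemma}

\begin{proof}
For small $\kappa$, \eqref{eta} gives $e^{\kappa\eps}P\eta\le\eta-\eps/2$, which implies the first bound. It also gives
\[
\exp(\kappa\eps^2+2\kappa\eps P\eta)-1\le\kappa\eps^2+2\kappa\eps P\eta+C\kappa^2\eps^2\le2\kappa\eps\eta .
\]
Induction on the number of generations shows that $\E[e^{\kappa\eps^2|\cl_x|}]\le1+2\kappa\eps\eta(x)$. The last expectation is therefore at most $\exp(2\kappa\eps\m(\eta))\le C$.
\end{proof}

The next lemma controls the lines of descent that enter or leave a window. For a row vector $\bs\alpha$ indexed by $\tC$ and a set $D=\tC\times I$, let $\bs\alpha\one_D$ be the function equal to $\alpha_j$ on $\{j\}\times I$ and to zero off $D$.

\begin{lemma}\label{Lbd}
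Let $\tC$ be a critical class and $D=\tC\times I$, where $I=(s,t]$ or $[0,t]$ and $t\le T-2$. Put
\[
b_D=\eps+\one_{D^c}P\one_D+\one_DP\one_{\tC\times(t,T]} .
\]
The following hold with constants independent of $I$.
\begin{enumerate}
\item[(1)] $\one_D+Gb_D\le C\eta$.
\item[(2)] $P(\bs\alpha\one_D)=(\bs\alpha\bs K_{\tC\tC})\one_D+O(|\bs\alpha|b_D)$.
\item[(3)] If $\bs\alpha\cdot\bs v=0$, then $|G(\bs\alpha\one_D)|\le C|\bs\alpha|\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a Lipschitz function on $\R_+$ vanishing on $[T,\infty)$. Write $\bs l\chi$ for the function equal to $l_j\chi(s')$ at $(j,s')\in\tC\times[0,T]$ and to zero elsewhere. By \eqref{crit},
\begin{equation}\label{lchi}
P(\bs l\chi)=\bs l\chi+O(\eps)\quad\text{on }\tC\times[0,T].
\end{equation}
Take $\chi(s')=1\wedge(T-s')^+$. Let $V$ be one of the sets $\tC\times(I\cup(t,T])$ and $\tC\times(t,T]$, and put $\psi=\one_V\bs l\chi$. Children are born after their parents, so $P\psi=P(\bs l\chi)$ on $V$. Hence $(\Id-P)\psi=O(\eps)-\one_{V^c}P\psi$. Applying $G$, we find
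\[
\psi+G(\one_{V^c}P\psi)\le C\eta .
\]
The first choice of $V$ bounds $\one_D$ and $G(\one_{D^c}P\one_D)$, because events later than $t$ have no children in $D$. The second choice bounds $G(\one_DP\one_{\tC\times(t,T-1]})$. Finally $\one_DP\one_{\tC\times(T-1,T]}\le C\eps$ by \eqref{crit}, and $G\eps=\eta$. This proves (1).

Off $D$, claim (2) is clear. On $D$, the error comes from replacing $\|\bs\phi_n\|_{L^1}$ by $\bs K$, from children in $\tC\times(t,T]$, and from delays longer than $2$. All three are $O(|\bs\alpha|b_D)$.

For (3), the eigenvalue $1$ of $\bs K_{\tC\tC}$ is simple. So $\bs\alpha=\bs\alpha'(\Id-\bs K_{\tC\tC})$ with $|\bs\alpha'|\le C|\bs\alpha|$. By (2), $\bs\alpha\one_D=(\Id-P)(\bs\alpha'\one_D)+O(|\bs\alpha|b_D)$. Apply $G$ and use (1).
\end{proof}

By part (3), each transverse coordinate of $\bs Y_n$ equals $\eps\langle(\Id-P)h,N\rangle$ for some $h$ with $|h|\le C\eta$. By \eqref{eta} and \eqref{mart} it is bounded in $L^2$. Together with Lemma~\ref{Lexp}, this shows that $\bs Y_n$ is tight.

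\section{Fourier--Laplace functionals}\label{S4}

For a bounded real function $F$ on $\mathcal X$, put $g_F(x)=\E[e^{\ii\langle F,\cl_x\rangle}]$ and $u_F=1-g_F$. The exponential formula for Poisson processes gives
\begin{equation}\label{ric}
g_F=\exp(\ii F-Pu_F),\qquad\E\big[e^{\ii\langle F,N\rangle}\big]=\exp(-\m(u_F)).
\end{equation}
Note that $\re u_F\ge0$ and $c\le|g_F|=e^{-P\re u_F}\le1$. Also, $u_F$ does not depend on $\m$. We begin with an upper bound.

\begin{lemma}\label{Lup}
Let $\rho\ge\eps$ and $F=f+(\Id-P)h$, with $\|f\|\le\rho^2$ and $\|h\|\le\rho$. Then $\|u_F\|\le C\rho$. In particular $\|u_{F_0}\|\le C_L\eps$ for $F_0\in\mathcal F_L$.
\end{lemma}

\begin{proof}
We may assume $\rho\le1$. The function $\varphi(x)=1-\E[e^{-\rho^2|\cl_x|}]$ satisfies
\[
\varphi+\varphi^2/2\le-\log(1-\varphi)=\rho^2+P\varphi .
\]
Let $\bar{\bs\varphi}$ be the row vector with entries $\sup_s\varphi(j,s)$. For $\delta>0$, use $\varphi^2/2\ge\delta\varphi-\delta^2/2$ and \eqref{crit} to get, entrywise,
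\[
\bar{\bs\varphi}\big((1+\delta)\Id-\bs K\big)\le\rho^2+\delta^2+C\eps|\bar{\bs\varphi}| .
\]
The inverse of $(1+\delta)\Id-\bs K$ is non-negative, and by semisimplicity its norm is at most $C/\delta$. Taking for $\delta$ a large constant multiple of $\rho$ gives $|\bar{\bs\varphi}|\le C\rho$. Hence
\begin{equation}\label{tail}
\E\big[1\wedge\rho^2|\cl_x|\big]\le C\rho .
\end{equation}

List the events $x_1=x,x_2,\dots$ of $\cl_x$ generation by generation. Let $\xi_j$ be the sum of $h$ over the children of $x_j$, minus $Ph(x_j)$, and put $\xi_j=0$ for $j>|\cl_x|$. Then
\[
\langle F,\cl_x\rangle=h(x)+\langle f,\cl_x\rangle+\sum_j\xi_j .
\]
The $\xi_j$ are martingale differences with conditional variances at most $C\rho^2\one_{\{j\le|\cl_x|\}}$. So $S=\sum_{j\le\rho^{-2}}\xi_j$ is centered, and $\E[S^2]\le C\rho$ by \eqref{tail}. Thus $|1-\E[e^{\ii S}]|\le C\rho$. Treating the cases $|\cl_x|\le\rho^{-2}$ and $|\cl_x|>\rho^{-2}$ separately, we also have
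\[
\big|e^{\ii\langle F,\cl_x\rangle}-e^{\ii S}\big|\le\rho+2\big(1\wedge\rho^2|\cl_x|\big).
\]
Now apply \eqref{tail} again.
\end{proof}

Define the killed kernel and its Green operator by
\[
Q_Ff=|g_F|\,Pf,\qquad G_F=\sum_{j\ge0}Q_F^j\le G .
\]
They describe a population in which an event at $x$ is made sterile with probability $1-|g_F(x)|$. The next lemma is the basic inequality of the paper.

\begin{lemma}\label{Lkey}
For every bounded real $F$, with $u=u_F$,
\begin{equation}\label{key}
G_F|u|^2\le2\re u,\qquad(\Id-Q_F)u=1-e^{\ii F}+\mathsf r,\qquad G_F|\mathsf r|\le C\re u .
\end{equation}
Consequently $G_F(1-\cos F)\le C\re u$.
\end{lemma}

\begin{proof}
Put $g=g_F$ and $s=P\re u\ge0$, so that $|g|=e^{-s}$. Since $2\re u=|u|^2+1-|g|^2$,
\[
(\Id-Q_F)\re u=\tfrac12|u|^2+e^{-s}(\sinh s-s)\ge\tfrac12|u|^2 .
\]
This gives the first bound. Next, $e^{\ii F}=(1-u)e^{Pu}$ and $|Pu|\le C$, so
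\[
1-e^{\ii F}=u-Pu+O\big(|u|^2+|Pu|^2\big).
\]
Moreover $Pu-Q_Fu=(1-|g|)Pu$ and $0\le1-|g|\le|u|$. By the Cauchy--Schwarz inequality and $|g|\ge c$, we have $|Pu|^2\le CQ_F|u|^2$. Hence $|\mathsf r|\le C(|u|^2+Q_F|u|^2)$. Since $G_FQ_F\le G_F$, the bound on $\mathsf r$ follows. For the last claim, apply $G_F$ to the identity in \eqref{key} and take real parts.
\end{proof}

For the rest of this section, take row vectors $\bs\vartheta^r\in[-\pi,\pi]^{\tC_r}$ and put
\begin{equation}\label{F}
F=\sum_{r\le m}\bs\vartheta^r\one_{D_r},\qquad
\rho=\max_{r\le m}\big(|\bs\vartheta^r|^2+|\bs\vartheta^r\cdot\bs v^r|\big)^{1/2}.
\end{equation}
Then $|F|\le\pi$ and $\rho\le C$. We assume $\rho\ge\eps$, fix an index $r$ attaining the maximum, and write $D=D_r$. Without killing, $G\one_D$ is of order $1/\eps$. The killing reduces this to $1/\rho$.

\begin{proposition}\label{Pgreen}
We have $G_F\one_D\le C\eta/\rho$.
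\end{proposition}

\begin{proof}
Write $u,g,Q$ for $u_F,g_F,Q_F$, and $\bs\vartheta,\bs v,\tC$ for $\bs\vartheta^r,\bs v^r,\tC_r$. Let $\bs e_i$ denote the unit row vectors.

\textit{Step 1: the size of $u$.} Each $\bs\vartheta^{r'}$ is the sum of $(\bs\vartheta^{r'}\cdot\bs v^{r'})\bs e_{i_{r'}}$ and a vector of size $O(\rho)$ orthogonal to $\bs v^{r'}$. By Lemma~\ref{Lbd}(3), $F=f+(\Id-P)h$ with $\|f\|\le\rho^2$ and $\|h\|\le C\rho$. Lemmas~\ref{Lup} and \ref{Lkey} give
\begin{equation}\label{s1}
\|u\|\le C\rho,\qquad G_F(F^2)\le C\rho .
\end{equation}

\textit{Step 2: localization.} Let $V=\bigcup_{r'}D_{r'}$, $b=\sum_{r'}b_{D_{r'}}$ and $\psi=\one_{V^c}|u|$. Off $V$ we have $F=0$, so $|u|=|1-e^{-Pu}|\le P|u|$. Therefore
\[
(\Id-P)\psi+\one_VP\psi\le\one_{V^c}P(\one_V|u|)\le\|u\|\,b .
\]
Applying $G$ gives $G(\one_VP\psi)\le C\rho$. Now consider the identity
\[
(\Id-Q)(\one_Du)=\one_D(\Id-Q)u+\one_DQ(\one_{D^c}u)-\one_{D^c}Q(\one_Du).
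\]
The last two terms are bounded in total by $\one_VP\psi+2\|u\|b$. Apply $G_F$ and use \eqref{key} to obtain $|G_F(\one_D(1-e^{\ii F}))|\le C\rho$. Take imaginary parts. Since $|F-\sin F|\le CF^2$, \eqref{s1} yields
\begin{equation}\label{s2}
|G_F(\one_DF)|\le C\rho .
\end{equation}

\textit{Step 3: comparison of types.} By Lemma~\ref{Lbd}(2),
\[
(\Id-Q)(\bs\alpha\one_D)=(\bs\alpha-\bs\alpha\bs K_{\tC\tC})\one_D+(1-|g|)(\bs\alpha\bs K_{\tC\tC})\one_D+O(|\bs\alpha|b_D).
\]
Apply $G_F$. The choice $\bs\alpha=\bs l$ gives $G_F((1-|g|)\one_D)\le C$. For general $\bs\alpha$ we then get
\[
\big|G_F\big((\bs\alpha-\bs\alpha\bs K_{\tC\tC})\one_D\big)\big|\le C|\bs\alpha| .
\]
Put $\varphi_i=G_F\one_{\{i\}\times I_r}$ for $i\in\tC$. Since $\bs e_i-v_i\bs e_{i_r}$ is orthogonal to $\bs v$, it follows that $\varphi_i=v_i\varphi_{i_r}+O(1)$.

\textit{Step 4: conclusion.} By \eqref{s1} and \eqref{s2}, both $\sum_i\vartheta_i^2\varphi_i$ and $|\sum_i\vartheta_i\varphi_i|$ are at most $C\rho$. With Step 3, this gives
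\[
\rho^2\varphi_{i_r}=\big(|\bs\vartheta|^2+|\bs\vartheta\cdot\bs v|\big)\varphi_{i_r}\le C\rho .
\]
Hence $G_F\one_D\le C/\rho$. Since $\eta\ge c$ on $D$, the function $\psi'=(G_F\one_D-C'\eta/\rho)^+$ vanishes on $D$ for a large constant $C'$. Off $D$ we have $G_F\one_D=QG_F\one_D$ and $\eta\ge Q\eta$. So $\psi'\le Q\psi'$ everywhere, and $\psi'=0$.
\end{proof}

\begin{proposition}\label{Pmom}
For every $L>0$ there is $\gamma\in(0,1]$ with the following property. If $F_0$ is bounded and real with $\|u_{F_0}\|\le L\eps$, then for every integer $q\ge1$,
\[
\Big|\E\big[w(\bs Y_n)^qe^{\ii\langle F+F_0,N\rangle}\big]\Big|\le C_{q,L}\,(\eps/\rho)^{\gamma q}.
\]
For $F_0=0$ one may take $\gamma=1$.
\end{proposition}

\begin{proof}
Put $F'=F+F_0$. The inequality $1-\cos s\le2(1-\cos(s+t))+2(1-\cos t)$ gives $\re u_F\le2\re u_{F'}+2L\eps$. Hence $|g_{F'}|\le e^{CL\eps}|g_F|^{1/2}$. Since $|g_{F'}|\le1$, for small $\gamma=\gamma(L)$ we obtain
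\[
|g_{F'}|\le|g_{F'}|^{2\gamma}\le|g_F|^\gamma\,(e^{\kappa\eps})^{1-\gamma}.
\]
Write $G_{F'}\one_D$ as a sum of integrals over paths and apply H\"older's inequality. By Proposition~\ref{Pgreen} and Lemma~\ref{Lexp},
\begin{equation}\label{holder}
G_{F'}\one_D\le(G_F\one_D)^\gamma(2\eta/\eps)^{1-\gamma}\le C\sigma\eta/\eps,\qquad\sigma:=(\eps/\rho)^\gamma\ge c\eps .
\end{equation}
For $F_0=0$, Proposition~\ref{Pgreen} gives this directly with $\gamma=1$.

Let $f_1,\dots,f_{mq}$ list the functions $\eps^2\one_{\{i_{r'}\}\times I_{r'}}$, $r'\le m$, each $q$ times. For a non-empty set $B\subset\{1,\dots,mq\}$, let $\nu(B)$ be the number of its elements that correspond to the window $D$, and put
\[
g_B(x)=\E\Big[e^{\ii\langle F',\cl_x\rangle}\prod_{j\in B}\langle f_j,\cl_x\rangle\Big].
\]
These functions are bounded, by Lemma~\ref{Lexp}. Differentiating \eqref{ric} gives
\[
g_B=g_{F'}\sum_{\mathcal P}\prod_{B'\in\mathcal P}h_{B'},
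\]
where $\mathcal P$ runs over the partitions of $B$. Here $h_{\{j\}}=f_j+Pg_{\{j\}}$, and $h_{B'}=Pg_{B'}$ if $|B'|\ge2$. We claim that
\begin{equation}\label{ind}
|g_B|\le C\eps\,\sigma^{\nu(B)}\eta .
\end{equation}
For singletons, $|g_{\{j\}}|\le G_{F'}f_j$, and the claim follows from \eqref{holder} and $G1=\eta/\eps$. Let $|B|\ge2$, and assume the claim for proper subsets $B'$. Then $|h_{B'}|\le C\eps\sigma^{\nu(B')}$, because $\sigma\ge c\eps$. Every partition other than $\{B\}$ has at least two blocks, so
\[
|g_B|\le Q_{F'}|g_B|+C\eps^2\sigma^{\nu(B)}.
\]
Applying $G_{F'}$ proves \eqref{ind}.

Finally, the expectation in the statement equals $e^{-\m(u_{F'})}\sum_{\mathcal P}\prod_{B\in\mathcal P}\m(g_B)$, summed over the partitions of $\{1,\dots,mq\}$. By \eqref{ind} and \eqref{eta}, each product is at most $C\sigma^q$ in modulus.
\end{proof}

\begin{remark}\label{Rcol}
Suppose that each event also carries a color from a finite set. The color is drawn independently from a law that depends only on the color of its parent, or from a fixed law for immigrants. The colored events again form a Poisson cluster process. Its offspring operator and immigration measure act on color-independent functions as $P$ and $\m$ do. In the preceding proof, $F_0$ enters only through the bound on $u_{F_0}$, and all the majorants are color-independent. So Proposition~\ref{Pmom} remains true, with the same constants, when $F_0$ depends on the color.
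\end{remark}

When there is immigration in the window, the characteristic function itself decays.

\begin{proposition}\label{Plow}
Let $J_r$ be a compact interval in the interior of $I_r$, relative to $\R_+$. There are constants $c,C$, depending on $J_r$, such that $\re u_F\ge c\rho$ on $\tC_r\times J_r$ whenever $\rho\ge C\eps$.
\end{proposition}

\begin{proof}
Choose a Lipschitz function $\chi\ge0$ that equals $1$ on $J_r$ and vanishes off $I_r$. By \eqref{lchi}, $(\Id-Q_F)(\bs l\chi)\le C(|u_F|+\eps)\one_D$. Apply $G_F$, then use the Cauchy--Schwarz inequality, Lemma~\ref{Lkey} and Proposition~\ref{Pgreen}:
\[
\bs l\chi\le C(G_F\one_D)^{1/2}(G_F|u_F|^2)^{1/2}+C\eps\,G_F\one_D\le C(\re u_F/\rho)^{1/2}+C\eps/\rho .
\]
The left side is bounded below on $\tC_r\times J_r$, which proves the claim.
\end{proof}

\section{Proofs of main results}\label{S5}

\begin{proof}[\textbf{Proof of Proposition~\ref{P0}}]
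Let $f,h$ be real continuous functions on $\mathcal X$ vanishing after time $T-1$. Put $X_n=\int f\,d\bs N^{(n)}+\int h\,d\wN^{(n)}$ and $F_0=\eps^2f+\eps(\Id-P)h$. For $\zeta$ near zero, write $\E[e^{\zeta\langle F_0,\cl_x\rangle}]=1+\eps(V+\zeta h)(x)$, and let $e_2(s)=e^s-1-s$. The real analogue of \eqref{ric}, together with \eqref{mart}, gives $V=\eps GW$, where
\[
W=\zeta f+\eps^{-2}e_2\big(\eps(\zeta h+\eps\zeta f+\mathcal R_nW)\big),\qquad
\log\E[e^{\zeta X_n}]=\sum_i\int_0^TW(i,t)H_i^{(n)}(t)\,dt .
\]
Define $\mathcal R$ like $\mathcal R_n$, with $\bs\varPi$ in place of $\bs R^{(n)}(t)dt$. The operators $\mathcal R_n$ are uniformly bounded. Moreover $\mathcal R_n\psi\to\mathcal R\psi$ uniformly for every continuous $\psi$ vanishing after $T-1$, and $\mathcal R\psi$ is again such a function. By induction, each Taylor coefficient of $W$ in $\zeta$ converges uniformly to that of the formal solution of
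\[
W=\zeta f+\tfrac12(\zeta h+\mathcal RW)^2
\]
with zero constant term. This series has a positive radius of convergence, by comparison with a scalar quadratic equation. So the cumulants of $X_n$ converge to those of a law determined by its moments, and $X_n$ converges in law.

By \eqref{mart}, indicators of $[0,t]$ with $t\in\cT$ can be approximated by such $f$ and $h$, with an error that is small in $L^1$ for large $n$. Also $\bs{\mathcal I}^{(n)}=\bs N^{(n)}-\eps\wN^{(n)}$. The Cram\'er--Wold device gives finite-dimensional convergence along $\cT$, and the limit laws are stochastically continuous along $\cT$. The remaining claims follow from (A1) and (A2) in Appendix~\ref{App}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
Let $\Omega_n=\{\bs z\in\R^k:A_n^{\rm T}\bs z\in[-\pi,\pi]^k\}$. This set contains a ball of radius $c/\eps$ about the origin. For any integrable random variable $\varPsi$, Fourier inversion on $\mathbb Z^k$ gives
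\begin{equation}\label{inv}
\Delta_n^{-1}\E[\varPsi;\cN_n=\bs a]=\frac1{(2\pi)^k}\int_{\Omega_n}e^{-\ii\bs z\cdot A_n\bs a}\,\E\big[\varPsi e^{\ii\bs z\cdot\bs Y_n}\big]\,d\bs z .
\end{equation}
For $\bs z\in\Omega_n$ we have $\bs z\cdot\bs Y_n=\langle F,N\rangle$, with $F$ as in \eqref{F} and $\bs\vartheta=A_n^{\rm T}\bs z$ extended by zero to the unobserved types. By \eqref{An}, $\bs\vartheta^r\cdot\bs v^r=\eps^2z_r$, and $\vartheta^r_i=\eps z_{r,i}$ for $i\in\mathtt S_r\setminus\{i_r\}$. Hence
\begin{equation}\label{zrho}
1+|\bs z|\le C(1+\rho^2/\eps^2).
\end{equation}
Use Proposition~\ref{Pmom} if $\rho\ge\eps$, and Lemma~\ref{Lexp} otherwise. For $F_0$ and $\gamma$ as in that proposition, we get
\begin{equation}\label{dom}
\Big|\E\big[w(\bs Y_n)^qe^{\ii\langle F_0,N\rangle}e^{\ii\bs z\cdot\bs Y_n}\big]\Big|\le C(1+|\bs z|)^{-\gamma q/2},\qquad\bs z\in\Omega_n .
\end{equation}

(1) Take $F_0=0$, $\gamma=1$ and $q>2k$, so that the bound in \eqref{dom} is integrable. By \eqref{joint} and Lemma~\ref{Lexp}, the expectation converges to $\E[w(\bs Y)^qe^{\ii\bs z\cdot\bs Y}]$, which obeys the same bound. So the measure $w(\bs y)^q\Pb(\bs Y\in d\bs y)$ has a continuous density $p^{[q]}$. On $\cO$, the function $p=p^{[q]}/w^q$ is a density of $\bs Y$ and does not depend on $q$. It is smooth because $q$ is arbitrary. Now use \eqref{inv} with $\varPsi=w(\bs Y_n)^q$. Dominated convergence gives the assertion, uniformly in $\bs a$.

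(2) Let $p_n$ be the density of $A_n(\cN_n+\bs U)$, and put $p=0$ off $\cO$. By (1), $p_n\to p$ pointwise on $\cO$. Hence
\[
\int|p_n-p|=1-\int p+2\int(p-p_n)^+\to1-\int p=\Pb(\bs Y\notin\cO).
\]
The rest of the law of $\bs Y$ has mass $\Pb(\bs Y\notin\cO)$ and is carried by the Lebesgue null set $\partial\cO$. The total variation distance is half the sum of these two contributions.

(3) Suppose that $\eps\m(\tC_r\times J_r)\ge c_0>0$ for all $r$. By \eqref{ric}, Proposition~\ref{Plow} and \eqref{zrho},
\begin{equation}\label{expdec}
\big|\E[e^{\ii\bs z\cdot\bs Y_n}]\big|\le C\exp(-c|\bs z|^{1/2}),\qquad\bs z\in\Omega_n .
\end{equation}
The constants depend on $\m$ only through $c_0$. Now argue as in (1), with $\varPsi=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
Write $\Pb_n$ and $\E_n$ for probability and expectation given $\{\cN_n=\bs a_n\}$. By Theorem~\ref{T1},
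\begin{equation}\label{asym}
\Pb(\cN_n=\bs a_n)\sim\Delta_n\,p(\bs y).
\end{equation}

\textit{Step 1: finite-dimensional distributions.} Let $\bs V_n$ collect the values of $\bs Z^{(n)}$ at finitely many times in $\cT$, and let $\bs V$ be its limit. For $\bs\zeta$ in a bounded set, $\bs\zeta\cdot\bs V_n$ is a constant plus $\langle F_0,N\rangle$, with $F_0$ in a fixed class $\mathcal F_L$. By Lemma~\ref{Lup}, \eqref{dom} applies. Choose $q>2k/\gamma$ and repeat the proof of Theorem~\ref{T1}(1) with $\varPsi=w(\bs Y_n)^qe^{\ii\bs\zeta\cdot\bs V_n}$. We find that the complex measure $\E[e^{\ii\bs\zeta\cdot\bs V};\bs Y\in\cdot\,]$ has a density $p_{\bs\zeta}$ on $\cO$, jointly continuous in $\bs\zeta$ and the space variable, and that
\[
\E_n\big[e^{\ii\bs\zeta\cdot\bs V_n}\big]\to p_{\bs\zeta}(\bs y)/p(\bs y).
\]
By L\'evy's theorem, the conditional laws of $\bs V_n$ converge. The limit is a version of the conditional law of $\bs V$ given $\bs Y=\bs y$.

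\textit{Step 2: small statistics stay small.} Let $V_{n,\delta}$ be a constant plus $\langle F_0,N\rangle$. Suppose that either $F_0\in\mathcal F_L$, or $|F_0|\le L\eps^2$ and $F_0$ may depend on colors as in Remark~\ref{Rcol}. Here $L$ is independent of $n$ and $\delta$. We claim that, for every $\tau>0$,
\begin{equation}\label{small}
\lim_{\delta\to0}\limsup_n\E|V_{n,\delta}|=0\quad\Longrightarrow\quad\lim_{\delta\to0}\limsup_n\Pb_n(|V_{n,\delta}|>\tau)=0 .
\end{equation}
In both cases $\|u_{\zeta F_0}\|\le C\eps$ for $0\le\zeta\le2/\tau$. In the second case this follows from $|u_{\zeta F_0}|\le\zeta L\eps^2G1$. Apply \eqref{inv} with $\varPsi=w(\bs Y_n)^q(1-\cos\zeta V_{n,\delta})$ and $q$ large. By the Cauchy--Schwarz inequality, $\E[\varPsi]\le C(\E|V_{n,\delta}|)^{1/2}$. Together with \eqref{dom} and \eqref{asym}, this gives
\[
\E_n[1-\cos\zeta V_{n,\delta}]\le C\int_{\R^k}(\E|V_{n,\delta}|)^{1/2}\wedge(1+|\bs z|)^{-k-1}\,d\bs z .
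\]
The average of $1-\cos\zeta v$ over $\zeta\in[0,2/\tau]$ is at least $1/2$ when $|v|>\tau$. This proves \eqref{small}. Applying it to increments of $\bs Z^{(n)}$ shows that the limit laws of Step 1 are stochastically continuous along $\cT$.

\textit{Step 3: coloring.} Fix $\delta\in(0,1)$. Give each immigrant, and each child of an event of color $0$, the color $0$, $1$ or $2$ with probabilities $1-2\delta\eps$, $\delta\eps$, $\delta\eps$. Colors $1$ and $2$ are inherited. Let $N^j$ be the point measure of color $j$. Given $N^0$, the measures $N^1$ and $N^2$ are independent cluster processes with offspring operator $P$ and immigration measure
\[
\m'=\delta\eps(\m+N^0P).
\]
Put $V'=\eps^2(N^1+N^2)(\mathcal X)$. By \eqref{eta},
\[
\E[V']\le\eps^2\cdot2\delta\eps\,\m(G1)\,\|G1\|\le C\delta .
\]
Let $J_r$ be compact intervals in the relative interiors of the $I_r$, with endpoints in $\cT\cup\{0\}$. Since $\m+NP$ is the compensator of $N$,
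\[
\eps\m'(\{i_r\}\times J_r)\ge\delta\big(\mathcal I^{(n)}_{i_r}(J_r)-CV'\big).
\]
Under $\Pb_n$, the variable $N^{(n)}_{i_r}(I_r)$ is deterministic and tends to $y_r>0$. Apply \eqref{small} to $N^{(n)}_{i_r}(I_r)-\mathcal I^{(n)}_{i_r}(J_r)$ as $J_r$ increases to $I_r$, and to $V'$ as $\delta\to0$. It follows that we can fix the $J_r$ and $\delta$ so that $\limsup_n\Pb_n(\mathcal E^c)$ is as small as we wish, where
\[
\mathcal E=\big\{\eps\m'(\tC_r\times J_r)\ge\delta y_r/4\ \text{ for all }r\big\}\in\sigma(N^0).
\]
On $\mathcal E$, the bound \eqref{expdec} holds for the counts of color $1$, conditionally on $(N^0,N^2)$. By \eqref{inv}, their conditional point probabilities are at most $C\Delta_n$. The same is true with colors $1$ and $2$ exchanged. In view of \eqref{asym},
\begin{equation}\label{domin}
\Pb_n(\mathcal B\cap\mathcal E)\le C\,\Pb(\mathcal B)\qquad\text{for all }\mathcal B\in\sigma(N^0,N^1)\cup\sigma(N^0,N^2),
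\end{equation}
where $C$ depends on $\delta$, $\bs y$ and the $J_r$.

\textit{Step 4: tightness.} Write $\bs Z^{(n)}=\sum_{j=0}^2\bs Z^{(n),j}$, where $\bs Z^{(n),j}$ consists of the rescaled compensator, count and martingale of color $j$. It is a function of $(N^0,N^j)$. Its monotone coordinates have smaller increments than those of $\bs Z^{(n)}$. Its martingale coordinates have jumps of size $\eps$, and their predictable variations are its compensator coordinates. So, under $\Pb$, each $\bs Z^{(n),j}$ satisfies the tightness conditions in (A1). It also satisfies those in (A2) when $\bs\varXi$ is continuous and $\bs\varXi(0)=\bs0$.

The supremum norm and the modulus of continuity are subadditive, and
\[
\mathrm{osc}_{3\tau}(z^0+z^1+z^2)\le\mathrm{osc}_\tau(z^0)+\mathrm{osc}_\tau(z^1)+\mathrm{osc}_\tau(z^2).
\]
Thus, if one of these quantities is large for $\bs Z^{(n)}$, the corresponding quantity is large for some color. First make $\Pb_n(\mathcal E^c)$ small, and then use \eqref{domin}. This shows that $\bs Z^{(n)}$ satisfies the same tightness conditions under $\Pb_n$.

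By (A1), right-continuity and the stochastic continuity from Step 2, every limit point has the finite-dimensional distributions of Step 1. There is therefore a unique limit $\Pb^{\bs y}$, and it is a version of the conditional law. In the continuous case, (A2) gives $J_1$-convergence to a limit with continuous paths.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor}}]
Put $\bar{\bs\mu}_n=\eps n\bs\mu_n$ and $\bs\beta_n(t)=\eps^{-1}\int_{nt}^\infty\bs\phi_n(s)ds$. Integrating the intensity gives
\[
\eps(\Id-\bs K)\bs N_n(nt)=\bar{\bs\mu}_nt+\wN^{(n)}(t)-\bs\varPhi_n(0)\bs N^{(n)}(t)-\int_0^t\bs\beta_n(t-s)\,d\bs N^{(n)}(s).
\]
The function $\bs H^{(n)}=\eps\bar{\bs\mu}_n+\bs R^{(n)}*\bar{\bs\mu}_n$ is locally bounded, uniformly in $n$. Solving the linear equation for the intensity gives
\[
d\bs N^{(n)}=\big(\bs H^{(n)}+\bs R^{(n)}*d\wN^{(n)}\big)\,dt+\eps\,d\wN^{(n)};
\]
see \cite[Lemma 2.1]{Xu}. By Fubini's theorem, the last integral in the first display equals
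\[
\int_0^t\bs\varTheta_n(t-s)\big(\bar{\bs\mu}_n\,ds+d\wN^{(n)}(s)\big),\qquad\bs\varTheta_n:=\eps\bs\beta_n+\bs\beta_n*\bs R^{(n)} .
\]
We have $\varTheta_{n,ij}(t)=Gf(j,0)$, where $f(j',s)=\eps\beta_{n,ij'}(t-s)\one_{\{s\le t\}}$. Since $f\le Cb_D$ for $D=\tD\times[0,t]$, Lemma~\ref{Lbd}(1) shows that $\bs\varTheta_n$ is locally bounded, uniformly in $n$.

The Laplace transform of $\bs\beta_n$ is $(\bs\varPhi_n(\lambda)-\bs\varPhi_n(0))/\lambda$, so $\bs\beta_n(t)dt\to\bs\beta$ vaguely. The $\bs\beta_n$ are non-increasing. Hence $\bs\beta$ has a density on $(0,\infty)$, to which they converge almost everywhere. If $\bs\varPhi(\lambda)=o(\lambda)$, then $\bs\beta$ has no atom at zero, and Scheff\'e's lemma gives convergence in $L^1_{\rm loc}$. So under either hypothesis, one factor of $\bs\beta_n*\bs R^{(n)}$ converges in $L^1_{\rm loc}$ and the other converges vaguely. It follows that $\bs\varTheta_n\to\bs\varTheta$ in $L^1_{\rm loc}$, and by boundedness also in $L^2_{\rm loc}$.

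Approximate $\bs\varTheta$ in $L^2$ by step functions. Then \eqref{mart} and Proposition~\ref{P0} give \eqref{trans}, the integral against $\bs M$ being the $L^2$-limit of the integrals of these step functions. Each vector $\bs e_i-v^r_i\bs e_{i_r}$ has the form $\bs\alpha(\Id-\bs K)$. So the transverse coordinates are fixed linear functions of increments of the left side of \eqref{trans}, and \eqref{joint} holds. The hypothesis of Theorem~\ref{T1}(3) holds because $\bar{\bs\mu}\ne\bs0$.
\end{proof}

\appendix
\section{Compactness criteria}\label{App}

For a real c\`adl\`ag function $z$ on $[0,t]$, let $\mathrm{osc}_\tau(z)$ be the largest number of non-overlapping intervals over which $z$ changes by more than $\tau$.

\smallskip
(A1) \cite[Sections 2--4]{Ja}. Let $X_n$ be c\`adl\`ag processes on $[0,t]$. Suppose that, for each coordinate and each $\tau>0$, the supremum norms and the numbers $\mathrm{osc}_\tau$ are tight. Then every subsequence has a further subsequence that converges in law in the $S$-topology, and in finite-dimensional distributions outside a countable subset of $[0,t)$. The hypothesis holds for non-negative non-decreasing processes with bounded means, and for $L^2$-bounded martingales.

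\smallskip
(A2) \cite[VI.3.26, VI.3.37, VI.4.13]{JS}. A sequence of c\`adl\`ag processes is tight in the $J_1$-topology, with continuous limit points, if and only if two conditions hold on each compact interval. The supremum norms must be tight. The moduli of continuity at scale $\delta$ must tend to zero in probability as $n\to\infty$ and then $\delta\to0$. These conditions hold for non-decreasing processes whose finite-dimensional distributions converge, along a dense set, to those of a continuous process starting at zero. They also hold for square-integrable martingales starting at zero whose jumps tend to zero uniformly and whose predictable variations satisfy the two conditions.

\end{document}
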